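\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\W}{\mathcal W_2}
\newcommand{\F}{\mathcal F_\tau}
\newcommand{\K}{\mathcal K}
\newcommand{\tent}{t_{\mathrm{ent}}}

\title[Entropic convergence of RHMC beyond convexity]{Entropic convergence of randomized Hamiltonian Monte Carlo beyond convexity: sharp rate and obstruction}
\author{Claude}
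\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Accelerated convergence in relative entropy is known for Randomized Hamiltonian Monte Carlo (RHMC) when the target $e^{-U}$ satisfies a log-Sobolev inequality with constant $\rho$ and $\nabla^2U\ge-K$ with $K<\rho$. Monmarch\'e and Wang asked whether the last restriction can be relaxed. We remove it. For every $K\ge 0$ and every refreshment rate $\gamma$, the entropy decays at rate $\rho\gamma/(\gamma^2+4\rho+2K)$, and this is optimal up to a universal factor for all values of the three parameters. Dimension-free decay persists after adding to $U$ a perturbation with no Hessian bound, whose gradient is bounded or has small linear growth. On the negative side, the log-Sobolev inequality is necessary, and it is not sufficient: exponential decay can fail for a potential whose Hessian grows arbitrarily slowly.
\end{abstract}

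\maketitle

\section{Introduction and Main Results}

\subsection{Settings and objective}
Let $\mu_x=e^{-U}\dd x$ be a probability measure on $\R^d$ with $U\in C^2$, let $\kappa$ be the standard Gaussian measure, and let $\mu=\mu_x\otimes\kappa$. The RHMC process $(X_t,V_t)$ of \cite{BRS} follows the flow $\Phi_t$ of $\dot x=v$, $\dot v=-\nabla U(x)$, and its velocity is redrawn from $\kappa$ at the jumps of a Poisson process of intensity $\gamma>0$. Its generator is
\[\mathcal Lf=v\cdot\nabla_xf-\nabla U\cdot\nabla_vf+\gamma(\Pi_vf-f),\qquad \Pi_vf=\int f\dd\kappa(v).\]
All potentials below satisfy $U\ge-C(1+|x|^2)$, so the flow is complete by conservation of energy. Writing $p_t$ for the law at time $t$, we study
\[\eta(t)=\sup_{0<\KL(p_0\|\mu)<\infty}\frac{\KL(p_t\|\mu)}{\KL(p_0\|\mu)},\qquad \tent=\inf\{t:\eta(t)\le e^{-1}\}.\]
The function $\eta$ is at most $1$, nonincreasing and submultiplicative. Hence either $\eta\equiv1$ or $\eta$ decays exponentially.

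Monmarch\'e and Wang \cite[Theorem 1]{MW} proved exponential decay under a log-Sobolev inequality with constant $\rho$, the bound $\nabla^2U\ge-K\Id$ with $K<\rho$, and boundedness of all derivatives of $U$ of order two or more. The condition $K<\rho$ excludes metastable targets, for which $\rho$ is much smaller than $K$. Their second open question asks whether it can be weakened. Our aim is to determine how far it can be weakened, and what the rate then becomes.

The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:semi} and~\ref{sec:pert} prove the upper bounds, Sections~\ref{sec:sharp} and~\ref{sec:nec} prove that the rate and the assumptions are sharp, and Section~\ref{sec:lang} treats the Langevin diffusion. Section~\ref{sec:open} lists what remains open.

\subsection{Known results}
In $L^2(\mu)$, nonconvexity is not an obstacle. Under a Poincar\'e inequality with constant $m$, Lu and Wang \cite{LW} obtain for RHMC a rate of order $m\gamma/(\gamma^2+m+K)$, for any $K$. Lu and Luo \cite{LL} derive R\'enyi bounds for other kinetic samplers from $L^2$ estimates, also for any $K$, but with a rate that deteriorates with the initial divergence.

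In relative entropy, nonconvex targets have been handled under a two-sided bound $\|\nabla^2U\|\le M$, by Villani \cite{V} for the Langevin diffusion and by Monmarch\'e \cite{M} for HMC with short integration times. The time scale in \cite{M} is $\sqrt M/\rho$. Rates free of $M$ begin with Lu \cite{Lu}, who obtained the rate $\sqrt\rho$ for the Langevin diffusion with convex $U$ by means of an optimal transport corrector. His method was adapted to RHMC in \cite{MW}. Since then, Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} have covered more general integration times, through an averaging property of the Hamiltonian flow. Li and Lu \cite{LiLu} have proved, for the Langevin diffusion, a second-order evolution variational inequality relative to an arbitrary fixed measure. In \cite{MW,MSWW,LiLu} the decay estimates all require $K<\rho$, where $\rho$ is a log-Sobolev or Talagrand constant, and they degenerate as $K\uparrow\rho$. The reason is that the law of the position is transported all the way to $\mu_x$. This costs $\frac K2\W^2$, which Talagrand's inequality must absorb.

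We keep the second-order computation of these works, but transport the law only to its proximal point in the sense of \cite{JKO}. Our Lyapunov function thus involves the Moreau envelope of the entropy. In weakly convex optimization, this use of the Moreau envelope is due to Davis and Drusvyatskiy \cite{DD}.

\subsection{Notations and results}\label{sec:results}
For $f\ge0$ we write $\ent(f)=\int f\log f-\int f\log\int f$, with integrals taken against $\mu_x$ or $\mu$. A \emph{density} is a probability density with respect to one of these measures. For densities $q,r$ on $\R^d$, we denote by $\W(q,r)$ the quadratic Wasserstein distance between $q\mu_x$ and $r\mu_x$, and we set $I(q)=\int|\nabla q|^2/q\dd\mu_x$.

\begin{assumption}\label{ass}
The measure $\mu_x$ satisfies the log-Sobolev inequality (LSI) $\ent(q)\le I(q)/(2\rho)$ with $\rho>0$. Moreover $U=U_0+G$ with $U_0,G\in C^2$ and
\[\nabla^2U_0\ge-K\Id,\qquad|\nabla G|\le\Lambda,\]
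where $K\ge0$ and $\Lambda$ is a $(\rho/8)$-Lipschitz function. We set $L^2=\int\Lambda^2\dd\mu_x$.
\end{assumption}

The main cases are $G=0$, and $G$ Lipschitz with constant $L$. No relation between $K$, $L$ and $\rho$ is imposed. The Hessian of $U$ need not be bounded from either side.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for all $\gamma>0$, $t\ge0$ and $p_0$,
\begin{equation}\label{eq:decay}
\KL(p_t\|\mu)\le e^{1-t/t_*}\,\KL(p_0\|\mu),
\end{equation}
where
\begin{enumerate}
\item[(i)] $t_*=\dfrac{\gamma^2+4\rho+2K}{\rho\gamma}$ if $G=0$;
\item[(ii)] $t_*=C\,\dfrac{\gamma^2+\rho+K+L^2}{\rho\gamma}$ in general, with a universal constant $C$.
\end{enumerate}
\end{theorem}

\begin{remark}
The best rate in (i) is $\rho/(2\sqrt{4\rho+2K})$, which equals $\sqrt\rho/4$ for convex $U$. When $K<\rho$, the rate in \cite{MW} is at most $\min\{\gamma/36,\rho/(8\gamma)\}$. The rate in (i) is therefore more than three times larger for every $\gamma$, at the price of the prefactor $e$. The constant $C$ produced by our proof of (ii) is very large.
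\end{remark}

Theorem~\ref{thm:main} gives $\tent\le2t_*$. The next result is the matching lower bound.

\begin{theorem}\label{thm:sharp}
There is a universal $c>0$ with the following property. For all $\rho,\gamma>0$ and $K,L\ge0$, some potential, in some dimension, satisfies Assumption~\ref{ass} with $\Lambda\equiv L$ and has
\[\tent\ge c\Big(\frac{\gamma^2+\rho+K}{\rho\gamma}+\frac L\rho\Big).\]
\end{theorem}

Thus (i) has the optimal order for every $(\gamma,\rho,K)$. In the setting of (ii), the best worst-case value of $\tent$ over all choices of $\gamma$ is of order $\sqrt{\rho+K+L^2}/\rho$. We now turn to the two halves of Assumption~\ref{ass}.

\begin{theorem}\label{thm:nec}
\begin{enumerate}
\item[(i)] Let $U=U_0+G$ with $U_0,G\in C^2$, $\nabla^2U_0$ bounded below and $|\nabla G(x)|=o(|x|)$ at infinity. Let $\gamma>0$. Then $\eta(t)<1$ for some $t$ if and only if $\mu_x$ satisfies an LSI.
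\item[(ii)] Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is $U\in C^\infty(\R^2)$ such that $\mu_x$ satisfies an LSI,
\[|x|/8\le|\nabla U(x)|\le C|x|,\qquad\|\nabla^2U(x)\|\le1+\min\{\omega(|x|),|x|\},\]
and $\eta(t)=1$ for all $t\ge0$ and all $\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the constant $K$ in Assumption~\ref{ass} cannot be replaced by any function of $|x|$ increasing to infinity. Taking $U_0=|x|^2/2$ shows also that $1/8$ cannot be replaced by an arbitrarily large constant. The potential in (ii) satisfies $\|\nabla^2U\|\le C(1+|\nabla U|)$, the usual condition for $L^2$ hypocoercivity \cite{V,LW}. This condition is therefore not enough in entropy, even with an LSI.
\end{remark}

Finally, combining the Moreau envelope with the inequality of \cite{LiLu} removes the restriction $K<\rho$ for the Langevin diffusion too.

\begin{theorem}\label{thm:lang}
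Let $U\in C^\infty$ satisfy Assumption~\ref{ass} with $G=0$. Then the law of $\dd X=V\dd t$, $\dd V=-\nabla U(X)\dd t-\gamma V\dd t+\sqrt{2\gamma}\dd B$ satisfies \eqref{eq:decay} with $t_*=(2\gamma^2+3\rho+2K)/(\rho\gamma)$.
\end{theorem}

We use freely that the LSI implies the Poincar\'e inequality with constant $\rho$ and Talagrand's inequality $\W^2(q,1)\le\frac2\rho\ent(q)$ \cite{OV}. We denote by $A=-\Delta+\nabla U\cdot\nabla$ the nonnegative self-adjoint operator on $L^2(\mu_x)$, for which $C_c^\infty$ is a core.

\section{Proof of Theorem \ref{thm:main}: Semiconvex Potentials}\label{sec:semi}

\subsection{Preliminary lemmas}
For $f=f(x)$, set $\K_sf=\Pi_v(f\circ\Phi_{-s})$. This Markov operator preserves $\mu_x$, so it does not increase entropy or $L^p$ norms. Let $S,S_1,S_2,\dots$ be independent exponential variables with rate $\gamma$, and write $f_n=\K_{S_n}\cdots\K_{S_1}f$.

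\begin{lemma}\label{lem:red}
If $\sum_{n\ge1}\E\,\ent(q_n)\le N\ent(q)$ for all bounded densities $q$, then \eqref{eq:decay} holds with $t_*=(N+2)/\gamma$.
\end{lemma}
\begin{proof}
Suppose first that $\mathrm dp_0/\mathrm d\mu$ is bounded, and condition on the refreshment times. The conditional law has constant relative entropy between refreshments. Its successive values are $\KL(p_0\|\mu),\ent(q),\ent(q_1),\dots$, where $q$ is the position density at the first refreshment and $\ent(q)\le\KL(p_0\|\mu)$. Each value is held for an independent time of mean $1/\gamma$. By convexity of $\KL$,
\begin{equation}\label{eq:int}
\int_0^\infty\KL(p_t\|\mu)\dd t\le t_*\KL(p_0\|\mu).
\end{equation}
Applying this from time $t$ shows that $R(t)=\int_t^\infty\KL(p_s\|\mu)\dd s$ satisfies $R\le-t_*R'$. Since the entropy is nonincreasing, for $t\ge t_*$ we get
\[t_*\KL(p_t\|\mu)\le R(t-t_*)\le t_*e^{1-t/t_*}\KL(p_0\|\mu).\]
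For $t\le t_*$ there is nothing to prove. For general $p_0$, truncate and renormalize its density, and use the lower semicontinuity of $\KL$.
\end{proof}

For $\tau>0$, the Moreau envelope of the entropy is
\[\F(q)=\min_r\Big\{\ent(r)+\frac{\W^2(q,r)}{2\tau}\Big\}.\]
The minimum over densities $r$ is attained, because the entropy has weakly compact sublevel sets and $\W$ is lower semicontinuous. By the triangle inequality, $\sqrt{\F}$ is Lipschitz for $\W$. The next lemma is a dual form of the Hamilton--Jacobi hypercontractivity of \cite{BoGL}.

\begin{lemma}\label{lem:env}
Under the LSI, $\F(q)\le\ent(q)/(1+\rho\tau)$ for all bounded densities $q$.
\end{lemma}
\begin{proof}
We follow \cite{OV,GL}. Along $r_s=e^{-sA}q$, the entropy decreases to zero with derivative $-I(r_s)$, and the $\W$-speed is at most $\sqrt{I(r_s)}$. By the LSI, $\sqrt{I(r_s)}\le-\frac{\mathrm d}{\mathrm ds}\sqrt{2\ent(r_s)/\rho}$. Hence
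\[\F(q)\le\ent(r_s)+\frac1{\rho\tau}\big(\sqrt{\ent(q)}-\sqrt{\ent(r_s)}\big)^2.\]
Choose $s$ such that $\sqrt{\ent(r_s)}=\sqrt{\ent(q)}/(1+\rho\tau)$.
\end{proof}

In this section the decomposition $U=U_0+G$ enters only through the inequality
\begin{equation}\label{eq:SC}
U(y)\ge U(x)+\nabla U(x)\cdot(y-x)-\frac{|y-x|^2}{2\tau}-\delta(x),\qquad x,y\in\R^d.
\end{equation}
If $G=0$ and $K\tau\le1$, it holds with $\delta=0$. In general it holds with $\delta=4\tau\Lambda^2$, provided $2\tau(K+\mathrm{Lip}\,\Lambda)\le1$. Indeed,
\[G(y)-G(x)-\nabla G(x)\cdot(y-x)\ge-2\Lambda(x)|y-x|-\tfrac12\mathrm{Lip}\,\Lambda\,|y-x|^2,\]
and $2\Lambda|y-x|\le4\tau\Lambda^2+|y-x|^2/(4\tau)$. Below, $\delta$ is one of these two functions. The following lemma is the transport estimate of \cite{Lu,LiLu}, with the defect $\delta$ added.

\begin{lemma}\label{lem:static}
Assume \eqref{eq:SC} and that $\mu_x$ has a second moment. Let $q$ be a positive $C^1$ density and $\Theta$ a $C^1$ field of positive definite matrices, with $q$ constant and $\Theta=\Id$ outside a ball. Set $m=qe^{-U}$ and $a=-\nabla U-m^{-1}\dv(m\Theta)$. Let $r$ be a density with finite entropy and second moment, and let $T$ be the Brenier map from $q\mu_x$ to $r\mu_x$. Then
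\[\int(x-T)\cdot a\,m\dd x\le\int(\tr\Theta-d-\log\det\Theta+\delta)\,m\dd x+\ent(r)-\ent(q)+\frac{\W^2(q,r)}{2\tau}.\]
\end{lemma}
\begin{proof}
The map $T$ is the gradient of a finite convex function on $\R^d$. Its distributional derivative is thus a positive semidefinite matrix measure, which dominates its absolutely continuous part $\nabla T$. The field $a$ has compact support. Take cutoffs $0\le\chi_R\le1$, equal to $1$ on $B_R$, with $|\nabla\chi_R|\le2/R$. For large $R$, integration by parts gives
\[\int(x-T)\cdot a\,m\dd x\le\int\chi_R\big[\Theta:(\Id-\nabla T)+\nabla U\cdot(T-x)\big]m\dd x+\frac2R\W(q,r).\]
The Monge--Amp\`ere equation $qe^{-U}=r(T)e^{-U(T)}\det\nabla T$ holds almost everywhere \cite{Mc}. Applying $\lambda\ge1+\log\lambda$ to the eigenvalues of $\Theta^{1/2}\nabla T\,\Theta^{1/2}$ gives $\Theta:\nabla T\ge d+\log\det\Theta+\log\det\nabla T$. Together with \eqref{eq:SC}, these facts bound the bracket by
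\[\tr\Theta-d-\log\det\Theta+\log r(T)-\log q+\frac{|T-x|^2}{2\tau}+\delta.\]
This function is integrable against $m$. Let $R\to\infty$.
\end{proof}

\subsection{A Lyapunov function at refreshment times}

\begin{proposition}\label{prop:lyap}
Assume the LSI and \eqref{eq:SC}, and set $\mathcal H=2\,\ent+\gamma^2\tau\F$. For every bounded density $q$,
\begin{equation}\label{eq:lyap}
\E\,\mathcal H(\K_Sq)+\frac{\rho\tau}{1+\rho\tau}\E\,\ent(\K_Sq)\le\mathcal H(q)+\E\int\delta\,\K_Sq\dd\mu_x.
\end{equation}
\end{proposition}
\begin{proof}
Let $g_0$ be a phase-space density that is even in $v$ and is the sum of a positive constant and a nonnegative $C_c^\infty$ function. Put $g_t=g_0\circ\Phi_{-t}$, and in this proof write $q_t=\Pi_vg_t$ and $m_t=q_te^{-U}$. By time reversal, $q_{-t}=q_t$.

Let $u_t(x)$ and $\Theta_t(x)$ be the conditional mean and covariance of $v$ under $g_t\mu$. The functions $q,u,\Theta$ are $C^1$ in $(t,x)$. On bounded time intervals, $q$ is constant, $u=0$ and $\Theta=\Id$ outside a fixed ball. The first two velocity moments of Liouville's equation give
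\[\partial_tm+\dv(mu)=0,\qquad\partial_tu+(u\cdot\nabla)u=-\nabla U-m^{-1}\dv(m\Theta)=:a.\]

Fix $t$. Let $r$ attain the minimum in $\F(q_t)$, and let $T$ be the Brenier map from $q_t\mu_x$ to $r\mu_x$. Let $Z_s$ be the flow of $u$ with $Z_t=\mathrm{id}$, which sends $q_t\mu_x$ to $q_s\mu_x$. Then
\[\F(q_s)\le f(s):=\ent(r)+\frac1{2\tau}\int|Z_s-T|^2m_t\dd x,\]
with equality at $s=t$. The function $f$ is $C^2$, and $\tau f''(t)=\int(|u|^2+(x-T)\cdot a)\,m_t\dd x$.

Gaussian laws maximize differential entropy for a given covariance. Hence $|u|^2+\tr\Theta-d-\log\det\Theta$ is at most twice the relative entropy, with respect to $\kappa$, of the conditional law of $v$. By the chain rule and $\ent(g_t)=\ent(g_0)$, its integral against $m_t$ is at most $2(\ent(g_0)-\ent(q_t))$. Lemma~\ref{lem:static} now yields
\[\tau f''(t)\le b(t):=2\big(\ent(g_0)-\ent(q_t)\big)-\big(\ent(q_t)-\F(q_t)\big)+\int\delta q_t\dd\mu_x.\]
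The function $b$ is bounded, continuous and even. Therefore $\tau\F(q_t)-\int_0^t(t-s)b(s)\dd s$ is continuous and even, and its upper second symmetric derivative is everywhere nonpositive. By Schwarz's theorem it is concave, so it is maximal at $t=0$. Evaluating at $t=S$ and using $\E\int_0^S(S-s)b(s)\dd s=\gamma^{-2}\E\,b(S)$, we obtain
\[\gamma^2\tau\,\E\F(q_S)\le\gamma^2\tau\F(q_0)+\E\,b(S).\]

Now let $g_0$ tend to $q$ in $L^1(\mu)$ along a uniformly bounded sequence. For each $t$, the densities $q_t$ tend to $\K_tq$ boundedly and in $L^1$, and hence in $\W$. All terms converge by dominated convergence. Finally, Lemma~\ref{lem:env} gives $\ent-\F\ge\frac{\rho\tau}{1+\rho\tau}\ent$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $K\tau\le1$ and $\delta=0$. Apply \eqref{eq:lyap} to $q,q_1,q_2,\dots$, take expectations and sum. With Lemma~\ref{lem:env},
\[\sum_{n\ge1}\E\,\ent(q_n)\le\frac{1+\rho\tau}{\rho\tau}\mathcal H(q)\le\frac{\gamma^2+2\rho+2/\tau}{\rho}\ent(q).\]
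Let $1/\tau\downarrow K$ and apply Lemma~\ref{lem:red}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Perturbed Potentials}\label{sec:pert}

Set $\Gamma=\gamma^2+\rho+K+L^2$ and $\theta=\rho/\Gamma\le1$. When $G\ne0$, Proposition~\ref{prop:lyap} gives contraction only for large entropies. An $L^2$ estimate will handle indicator functions of moderate entropy, and a general lemma will pass from indicators to all densities.

\subsection{Large entropies}
Talagrand's inequality gives $\|\Lambda\|_{L^2(q\mu_x)}\le L+\frac\rho8\sqrt{2\ent(q)/\rho}$, so that
\begin{equation}\label{eq:Lam}
\int\Lambda^2q\dd\mu_x\le2L^2+\frac\rho{16}\ent(q).
\end{equation}
Take $\tau=1/(2\Gamma)$ and $\delta=4\tau\Lambda^2$. Then $\int\delta q\dd\mu_x\le4+\frac\theta8\ent(q)$. Moreover $\frac{\rho\tau}{1+\rho\tau}\ge\frac\theta4$ and $\mathcal H\le3\,\ent$. Summing \eqref{eq:lyap} over $n$ steps, and using that $\ent(q_n)$ is nonincreasing, we get
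\begin{equation}\label{eq:defect}
\E\,\ent(q_n)\le\frac{24}{n\theta}\ent(q)+\frac{32}\theta.
\end{equation}

\subsection{Moderate entropies}
Norms and scalar products without a subscript are those of $L^2$. The test functions $v\cdot\nabla\phi$ below are the usual ones in $L^2$ hypocoercivity \cite{DMS}.

\begin{lemma}\label{lem:L2}
For $f\in L^2(\mu_x)$, we have $\E\|\K_Sf\|^2\le\|f\|^2-\frac1{32}\langle f,A(A+\Gamma)^{-1}f\rangle$.
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(\R^d)$. Applying \eqref{eq:Lam} and the LSI to each $(\partial_i\phi)^2$, after normalization, gives
\[\|\Lambda\nabla\phi\|^2\le2L^2\|\nabla\phi\|^2+\tfrac18\|\nabla^2\phi\|^2.\]
Bochner's identity reads $\|A\phi\|^2=\|\nabla^2\phi\|^2+\int\nabla^2U(\nabla\phi,\nabla\phi)\dd\mu_x$. Integration by parts gives
\[\int\nabla^2G(\nabla\phi,\nabla\phi)\dd\mu_x=\int\big[(\nabla G\cdot\nabla\phi)A\phi-\nabla^2\phi(\nabla G,\nabla\phi)\big]\dd\mu_x.\]
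The absolute value of this integral is at most $2\|\Lambda\nabla\phi\|^2+\frac14\|A\phi\|^2+\frac14\|\nabla^2\phi\|^2$. Combining these relations,
\begin{equation}\label{eq:H2}
2\|\nabla^2\phi\|^2\le5\|A\phi\|^2+(4K+16L^2)\|\nabla\phi\|^2.
\end{equation}

Write $h\circ\Phi_s=e^{isB}h$, with $B$ self-adjoint on $L^2(\mu)$. Time reversal gives $\K_s=\K_{-s}$, so $\K_sf=\Pi_v\cos(sB)f$. For real $\beta$ we have $\E\sin^2(S\beta)=2\beta^2/(\gamma^2+4\beta^2)$. Hence, for every real $w$ in the domain of $B$,
\begin{align*}
2\big(\|f\|^2-\E\|\K_Sf\|^2\big)&\ge2\,\E\|\sin(SB)f\|^2\ge\langle f,B^2(B^2+\gamma^2)^{-1}f\rangle\\
&\ge2\langle f,iBw\rangle-\|Bw\|^2-\gamma^2\|w\|^2.
\end{align*}
Choose $w=-v\cdot\nabla\phi$. Then $iBw=\nabla U\cdot\nabla\phi-\nabla^2\phi(v,v)$, so $\Pi_v(iBw)=A\phi$ and $\|Bw\|^2=\|A\phi\|^2+2\|\nabla^2\phi\|^2$. By \eqref{eq:H2}, the last line of the display is at least
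\[2\langle f,A\phi\rangle-16\langle A\phi,(A+\Gamma)\phi\rangle.\]
Let $\phi\to\frac1{16}(A+\Gamma)^{-1}f$ in the graph norm of $A$.
\end{proof}

The idea of inserting the LSI in such an $L^2$ estimate, in place of the spectral gap, appears in \cite{LL}.

\begin{lemma}\label{lem:ind}
Let $\varepsilon\in(0,1)$ and $n\ge5000/(\varepsilon\theta)$. Then $\E\,\var(f_n)\le\varepsilon\var(f)$ for all $f\in L^2(\mu_x)$. Moreover, $\E\,\ent(q_n)\le\varepsilon\ent(q)+1$ for every density of the form $q=\mathbf 1_D/\mu_x(D)$.
\end{lemma}
\begin{proof}
By the Poincar\'e inequality and Lemma~\ref{lem:L2}, $\E\,\var(f_n)\le e^{-n\theta/64}\var(f)$. This gives the first claim.

Let $\ell=\ent(q)=\log\|q\|^2$, which we may assume positive. If $\ell\ge64/(\varepsilon\theta)$, the second claim follows from \eqref{eq:defect}. Suppose $\ell<64/(\varepsilon\theta)$. By Gross's theorem \cite[Chapter 5]{BGL}, $e^{-sA}$ is a contraction from $L^{4/3}$ to $L^2$ when $e^{2\rho s}=3$. So for any $k>0$ and any density $f\in L^2$, the spectral projection of $A$ on $[0,k\rho]$ satisfies
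\[\|\mathbf 1_{A\le k\rho}f\|^2\le3^k\|f\|_{4/3}^2\le3^k\|f\|\le\tfrac12\|f\|^2+\tfrac129^k.\]
It follows that $\langle f,A(A+\Gamma)^{-1}f\rangle\ge\frac{k\theta}{2(1+k\theta)}(\|f\|^2-9^k)$. By Lemma~\ref{lem:L2}, the sequence $y_j=\E\|q_j\|^2$ then satisfies
\[y_{j+1}-9^k\le(1-c_k)(y_j-9^k),\qquad c_k=\frac{k\theta}{64(1+k\theta)}.\]
Take $k=\varepsilon\ell/3$. Then $\ell/c_k=64\ell+192/(\varepsilon\theta)\le n$, so $y_n\le9^k+e^{\ell-nc_k}\le2e^{\varepsilon\ell}$. Jensen's inequality gives $\E\,\ent(q_n)\le\log y_n\le\varepsilon\ell+1$.
\end{proof}

\subsection{From indicators to all densities}
The next lemma plays the role that Rothaus's tightening lemma plays for the LSI.

\begin{lemma}\label{lem:tight}
There is a universal $\varepsilon_0\in(0,1)$ with the following property. Let $\nu,\nu'$ be probability measures, and let $P:L^1(\nu)\to L^1(\nu')$ be a positive linear operator preserving constants and integrals. Suppose that $\var(Pf)\le\varepsilon_0\var(f)$ for all bounded $f$, and that $\ent(Pq)\le\varepsilon_0\ent(q)+1$ for all normalized indicators $q$. Then $\ent(Pq)\le\frac12\ent(q)$ for every bounded probability density $q$.
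\end{lemma}
\begin{proof}
Let $J(u)=u\log u-u+1$ and $H=\ent(q)=\int J(q)\dd\nu$. The function $\Psi(z)=|z|\log(1+|z|)$ is convex, and satisfies $\Psi(2z)\le4\Psi(z)$ and $\Psi(z)\le z^2$. Also $J(1+z)\le2\Psi(z)$ for $z\ge-1$. Fix $M>e$ and write $q=1+b+r$, with $b=\min(q,M)-1$ and $r=(q-M)_+$. Then
\[\ent(Pq)\le4\int(Pb)^2\dd\nu'+4\int\Psi(Pr)\dd\nu'.\]
Set $a_u=\nu(q>u)\le1/u$. Since $J'=\log$, we have $\int_1^\infty a_u\log u\dd u\le H$. In particular $\int r\dd\nu\le\min(1,H/\log M)$. Since $J''\ge1/M$ on $(0,M]$, we also have $b^2\le2MJ(q)$. As $\int b\dd\nu=-\int r\dd\nu$, it follows that
\[\int(Pb)^2\dd\nu'\le\Big(\frac1{\log M}+2M\varepsilon_0\Big)H.\]

Next, $Pr=\int_M^\infty z_u\dd u$, where $z_u=P\mathbf 1_{q>u}$ takes values in $[0,1]$. Fix $\sigma\in(0,1)$. Jensen's inequality for the probability measure $\sigma u^{-1-\sigma}\dd u$ on $[1,\infty)$ gives
\[\Psi(Pr)\le\int_M^\infty z_u\log\Big(1+\frac{u^{1+\sigma}z_u}\sigma\Big)\dd u\le\int_M^\infty z_u\Big[\log\frac{2u^\sigma}\sigma+\log_+(uz_u)\Big]\dd u.\]
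For $0<z\le1$ and $1<u\le1/a$, one has $\log_+(uz)\le\frac{\log u}{\log(1/a)}\log_+(z/a)$. Indeed, as functions of $\log(1/z)$, both sides agree at $0$ and decrease linearly until they vanish, and the left side vanishes first. When $a_u>0$, the hypothesis on indicators gives $\int z_u\log_+(z_u/a_u)\dd\nu'\le a_u(\varepsilon_0\log(1/a_u)+2)$. Hence $\int z_u\log_+(uz_u)\dd\nu'\le a_u(\varepsilon_0\log u+2)$, and so
\[\int\Psi(Pr)\dd\nu'\le\Big(\sigma+\varepsilon_0+\frac{\log(2/\sigma)+2}{\log M}\Big)H.\]
Choose $\sigma=1/32$, then $M$ large, and finally $\varepsilon_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $n=\lceil5000/(\varepsilon_0\theta)\rceil$. Regard $Pq=q_n$ as a function of $(S_1,\dots,S_n,x)$, with $\nu=\mu_x$ and $\nu'=\mathrm{Law}(S_1,\dots,S_n)\otimes\mu_x$. Lemmas~\ref{lem:ind} and~\ref{lem:tight} give $\E\,\ent(q_n)\le\frac12\ent(q)$ for all bounded densities $q$. By iteration, Lemma~\ref{lem:red} applies with $N=2n$.
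\end{proof}

\section{Proof of Theorem \ref{thm:sharp}: Sharpness of the Rate}\label{sec:sharp}

It suffices to obtain each of the terms $1/\gamma$, $\gamma/\rho$, $K/(\rho\gamma)$ and $L/\rho$ from a separate example. Replacing $U(x)$ by $U(\lambda x)$ and $\gamma$ by $\lambda\gamma$ multiplies $\rho,K,L^2$ by $\lambda^2$ and divides $\tent$ by $\lambda$. So only the ratios of the parameters matter.

Let $P_t$ be the semigroup of RHMC on $L^2(\mu)$. Linearizing the entropy at $\mu$ gives
\begin{equation}\label{eq:lin}
\langle f,P_tf\rangle\le e^{-1/2}\|f\|^2\qquad\text{for }t>\tent\text{ and }\textstyle\int f\dd\mu=0.
\end{equation}

\begin{lemma}\label{lem:energy}
If $U\in L^2(\mu_x)$, then $\tent\ge\dfrac c\gamma\Big(1+\dfrac{\var_{\mu_x}(U)}d\Big)$ for a universal $c>0$.
\end{lemma}
\begin{proof}
Let $f$ be the energy $U+|v|^2/2$ minus its mean, and let $Q=1-\Pi_v$. Then $\|f\|^2=\var(U)+d/2$ and $\|Qf\|^2=d/2$. The generator of $P_t$ is $iB-\gamma Q$, and $Bf=0$. Since $2\gamma\int_0^t\|QP_sf\|^2\dd s\le\|f\|^2$, we get
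\[\|f\|^2-\langle f,P_tf\rangle=\gamma\int_0^t\langle Qf,QP_sf\rangle\dd s\le\tfrac12\sqrt{\gamma td}\,\|f\|.\]
Compare with \eqref{eq:lin}.
\end{proof}

\begin{example}[The terms $1/\gamma$ and $\gamma/\rho$]
Take $\mu_x=\mathcal N(0,1/\rho)$ on $\R$. Lemma~\ref{lem:energy} gives $\tent\ge c/\gamma$. Now start from $\mathcal N(1,1/\rho)\otimes\kappa$, which has relative entropy $\rho/2$. The mean position solves $m''+\gamma m'+\rho m=0$ with $m(0)=1$ and $m'(0)=0$. Thus $|m|\le1$ and $|m'|\le\rho/\gamma$. Since $\KL(p_t\|\mu)\ge\rho m(t)^2/2$, we get $\tent\ge c\gamma/\rho$.
\end{example}

\begin{example}[The term $K/(\rho\gamma)$]
We use a semiconvex variant of Neal's funnel \cite{N}. For $|\alpha|\le1/2$, let $\phi_\alpha(s)=s^2/2+\alpha\cos s+\log Z_\alpha$, with $Z_\alpha$ chosen so that $\int e^{-\phi_\alpha}=1$. On $\R\times\R^n$, set
\[U(z,y)=\frac{z^2}2+\sum_{i=1}^n\phi_{\frac12\sin z}(2ny_i)+\text{const}.\]
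We have $\partial_s^2\phi\ge\frac12$, $|\partial_s\partial_\alpha\phi|\le1$, $|\partial_\alpha\phi|\le2$ and $\partial_\alpha^2\phi\ge0$. In a direction $(\zeta,\xi)$, the second derivative of the $i$th summand is therefore at least
\[\tfrac12(2n\xi_i)^2-|\zeta||2n\xi_i|-\zeta^2\ge-\tfrac32\zeta^2.\]
Hence $\nabla^2U\ge-2n\Id$.

The LSI follows from the usual two-scale argument \cite{Le}. The marginal of $z$ is standard Gaussian. Given $z$, the potential of $y$ is $2n^2$-strongly convex. Let $f>0$ be a test function, and denote conditional quantities by a subscript $z$. Then $\bar f(z)=\E_zf$ satisfies $\bar f'=\E_z\partial_zf-\mathrm{Cov}_z(f,\partial_zU)$. The oscillation of $\partial_zU$ in $y$ is at most $n$, so Pinsker's inequality gives
\[\bar f'^2/\bar f\le2\,\E_z[(\partial_zf)^2/f]+n^2\ent_z(f).\]
By the Gaussian LSI and the Bakry--\'Emery criterion,
\[\ent(f)=\ent(\bar f)+\E\,\ent_z(f)\le\int\frac{(\partial_zf)^2}f\dd\mu_x+\frac{1+n^2/2}{4n^2}\int\frac{|\nabla_yf|^2}f\dd\mu_x.\]
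Thus the LSI holds with constant $1/2$.

Finally, $\E_zU=z^2/2+nh(\frac12\sin z)+\text{const}$, where $h(\alpha)=\int\phi_\alpha e^{-\phi_\alpha}$. Since $h'(0)=-\mathrm{Cov}_\kappa(s^2/2,\cos s)=\frac12e^{-1/2}\ne0$, we have $\var(U)\ge cn^2$ for large $n$. Lemma~\ref{lem:energy} gives $\tent\ge cn/\gamma$. If $K/\rho$ is large, take $n=\lfloor K/(4\rho)\rfloor$ and rescale. Otherwise the term $1/\gamma$ suffices.
\end{example}

\begin{example}[The term $L/\rho$]
Let $\varphi$ be the standard Gaussian density on $\R$, let $a\ge1$, and take $e^{-U(x)}=\frac12\varphi(x-a)+\frac12\varphi(x+a)$. Then $U=x^2/2-\log\cosh(ax)+\text{const}$, so we may take $K=0$ and $\Lambda\equiv a$. By the Bobkov--G\"otze criterion \cite{BG}, the inverse of the optimal LSI constant is at most a universal multiple of
\[\sup_{x>0}\mu_x([x,\infty))\log\frac1{\mu_x([x,\infty))}\int_0^xe^U.\]
Here $\mu_x([x,\infty))\le\int_{x-a}^\infty\varphi$ and $\int_0^xe^U\le2\int_{-a}^0\varphi^{-1}+2\int_0^{(x-a)_+}\varphi^{-1}$. The first of these two integrals is $O(1/(a\varphi(a)))$. The second contributes $O(1)$ to the supremum, as for the Gaussian measure. So the LSI holds with $\rho_a=c_0a\varphi(a)$, for a universal $c_0>0$.

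At stationarity, $\E|f(X_t)-f(X_0)|\le t\int|f'|\dd\mu_x$ for smooth $f$. Letting $f$ tend to $\mathrm{sgn}$ gives $\langle\mathrm{sgn},P_t\,\mathrm{sgn}\rangle\ge1-2t\varphi(a)$. By \eqref{eq:lin}, $\tent\ge ca/\rho_a$ for every $\gamma$. If $\rho/L^2\le c_0\varphi(1)$, choose $a$ with $\rho_a/a^2=\rho/L^2$ and rescale. Otherwise $L/\rho\le C/\sqrt\rho\le C(1/\gamma+\gamma/\rho)$, and the first example suffices. This completes the proof of Theorem~\ref{thm:sharp}.
\end{example}

\section{Proof of Theorem \ref{thm:nec}: Necessity of the Assumptions}\label{sec:nec}

\subsection{The log-Sobolev inequality is necessary}
For every $\varepsilon>0$, we have $|\nabla G|\le\Lambda_\varepsilon:=L_\varepsilon+\varepsilon|x|$ for some constant $L_\varepsilon$. So the LSI implies exponential decay, by Theorem~\ref{thm:main}.

Conversely, suppose that $\eta$ decays exponentially. Start from $p_0=q\mu$, with $q=q(x)$ a bounded density, and let $q_t$ now be the position density of $p_t$. It solves the continuity equation driven by the conditional mean velocity $u_t$, and $\int|u_t|^2q_t\dd\mu_x\le2(\KL(p_t\|\mu)-\ent(q_t))$. By the superposition principle \cite[Chapter 8]{AGS},
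\[\W(q,q_t)\le\ell(t):=\int_0^t\sqrt{2\big(\KL(p_s\|\mu)-\ent(q_s)\big)}\dd s.\]
Letting $t\to\infty$ gives $\W^2(q,1)\le C\ent(q)$. Hence $\mu_x$ has a second moment and satisfies a Poincar\'e inequality \cite{OV}.

Now let $q$ be smooth, positive and constant outside a ball. Take $\varepsilon\le1$ and $\tau=1/(2K+2)$, where $\nabla^2U_0\ge-K\Id$. Apply Lemma~\ref{lem:static} with $\Theta=\Id$ and $r=q_t$, so that $a=-\nabla\log q$. With Young's inequality, this gives
\[\ent(q)-\ent(q_t)\le\beta+\frac{\ell(t)^2}\tau,\qquad\beta=\frac\tau2I(q)+4\tau\int\Lambda_\varepsilon^2q\dd\mu_x.\]
Since $\KL(p_t\|\mu)\le\ent(q)$, we deduce $(\ell')^2\le2\beta+2\ell^2/\tau$. By Gr\"onwall's lemma, $\ell(t)^2\le C_{t,\tau}\beta$. Choosing $t$ with $\eta(t)\le1/2$ yields $\ent(q)\le C\beta$, where $C$ does not depend on $q$ or $\varepsilon$.

The transport inequality gives $\int\Lambda_\varepsilon^2q\dd\mu_x\le C_\varepsilon+C\varepsilon^2\ent(q)$. For small $\varepsilon$ we thus obtain the defective inequality $\ent(q)\le C(I(q)+1)$, which extends to all $q$ by approximation. A defective LSI and a Poincar\'e inequality together imply an LSI, by Rothaus's lemma \cite[Section 5.1]{BGL}. This proves (i).

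\subsection{The log-Sobolev inequality is not sufficient}
We insert into the Gaussian potential a sequence of valleys, each sloping along its length only in a thin region near its floor. The overdamped dynamics finds this region and slides down. A Hamiltonian trajectory crosses it too quickly to be deflected.

\smallskip\noindent\emph{Step 1: one valley.}
Use coordinates $x=(y,1+z)$ and set $\phi(z)=z+z^2/2$, so that $|x|^2/2=\frac12+\frac{y^2}2+\phi(z)$. Let $\chi$ be smooth and even, with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$ and $|\chi'|\le2$. For $0<w\le\varepsilon\le1/8$, define
\begin{align*}
g_w&=-\phi(z)\,\chi(y/\varepsilon)\,\chi(z/\varepsilon)\Big[1-\chi\Big(\frac y{\sqrt{z^2+w^2}}\Big)\Big],\\
h_w&=M\sqrt{y^2+w^2}\,\chi(y/(2\varepsilon))\,\chi(4z),
\end{align*}
and $u_w=|x|^2/2+g_w+h_w$. Both perturbations are supported in $\mathcal B=\{|y|\le4\varepsilon,\ |z|\le1/2\}$. Since $|\phi(z)|\le2|z|$ on $\mathcal B$, we have $|\nabla g_w|\le C_1$ for a universal $C_1$. Fix $M=2(C_1+1)$ and $\varepsilon=1/(160M)$.

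On the support of $g_w$ we have $w\le|y|\le2\varepsilon$ and $|z|\le2\varepsilon$. The cutoffs in $h_w$ equal $1$ there, so $|\partial_yu_w|\ge M/\sqrt2-C_1\ge1$. Elsewhere in $\mathcal B$, we have $\partial_zu_w\ge\frac12-40M\varepsilon=\frac14$. Thus, on $\mathcal B$ and uniformly in $w$,
\[\tfrac1{10}\le u_w\le C,\qquad\tfrac14\le|\nabla u_w|\le C,\qquad\|\nabla^2u_w\|\le C/w.\]

\smallskip\noindent\emph{Step 2: the potential.}
Let $w_n=\varepsilon/n$. Choose $R_n\ge1$ with $R_{n+1}\ge4R_n$ and $C/w_n\le\min\{\omega(R_n/2),R_n/2\}$, and set
\[U(x)=\frac{|x|^2}2+\sum_{n\ge1}R_n^2(g_{w_n}+h_{w_n})(x/R_n)+\text{const}.\]
The boxes $R_n\mathcal B$ are disjoint, and $R_n/2\le|x|\le2R_n$ on the $n$th one. So the stated bounds on $\nabla U$ and $\nabla^2U$ hold. In particular $W=\frac14|\nabla U|^2-\frac12\Delta U\ge c|x|^2-C$, while $U\le C(1+|x|^2)$.

Let $f\in C_c^\infty$ with $\int f^2\dd\mu_x=1$, and put $\psi=fe^{-U/2}$. Then $\int|\nabla f|^2\dd\mu_x=\int(|\nabla\psi|^2+W\psi^2)\dd x$. The Euclidean log-Sobolev inequality gives
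\[\ent(f^2)=\int(\log\psi^2+U)\psi^2\dd x\le\int(|\nabla\psi|^2+U\psi^2)\dd x+C\le C\int|\nabla f|^2\dd\mu_x+C.\]
Since $W\to\infty$, the operator $A$ has discrete spectrum, and hence a spectral gap. By Rothaus's lemma, $\mu_x$ satisfies an LSI.

\smallskip\noindent\emph{Step 3: trapping.}
Let $p_0^n$ be the product of $\kappa$ and the uniform law on the unit disc centred at $R_n(\varepsilon/2,1)$. Realize all the corresponding processes $X^n$ with the same refreshment times $T_k$ and the same Gaussian velocities, and put $T_0=0$. Write $X_t^n/R_n=(y^n(t),1+z^n(t))$.

The rescaled acceleration is locally bounded, uniformly in $n$, and the rescaled velocity at each $T_k$ tends to zero. In the square $\mathcal S=\{|y|,|z|\le\varepsilon\}$, wherever $|y|>2\sqrt{z^2+w_n^2}$, the acceleration equals $(-y-My/\sqrt{y^2+w_n^2},\,0)$.

Let $y_*$ solve $\ddot y_*=-y_*-M\,\mathrm{sgn}\,y_*$ from $y_*(0)=\varepsilon/2$, with $\dot y_*$ set to zero at each $T_k$. By conservation of energy between refreshments, $|y_*|\le\varepsilon/2$. If $y_*(T_k)\ne0$, the zeros of the ensuing oscillation are isolated and $\dot y_*\ne0$ at each of them. By induction, almost surely $y_*(T_k)\ne0$ for all $k$.

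We claim that almost surely $(y^n,z^n)\to(y_*,0)$ locally uniformly. Assume that this holds up to $T_k$. By the Arzel\`a--Ascoli theorem, the sequence is precompact in $C^1([T_k,T_{k+1}])$. Any limit $(y,z)$ has Lipschitz velocity. Whenever it lies in the open set $O=\{2|z|<|y|<\varepsilon\}$, it solves $\ddot y=-y-M\,\mathrm{sgn}\,y$ and $\ddot z=0$.

Let $s$ be the last time up to which this limit agrees with $(y_*,0)$, and suppose $s<T_{k+1}$. If $y_*(s)\ne0$, the limit is in $O$ near time $s$. If $y_*(s)=0$, then as $h\downarrow0$ we have $y(s+h)\sim h\dot y_*(s)$ and $z(s+h)=O(h^2)$. So the limit is again in $O$ just after $s$, on the same side as $y_*$. In both cases the agreement extends beyond $s$, which is a contradiction. The claim follows.

Consequently, for each $t$, the probability that $X_t^n\in R_n\mathcal S$ tends to $1$. On the other hand, $\mu_x(R_n\mathcal S)\le e^{-cR_n^2}$ for large $n$, and $\KL(p_0^n\|\mu)\le CR_n^2$. The inequality $\KL(p\|\mu)\ge p(E)\log(1/\mu(E))-\log2$ then gives $\eta(t)\ge c/C$ for every $t$. So $\eta$ does not decay, and therefore $\eta\equiv1$. This proves (ii).

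\section{Proof of Theorem \ref{thm:lang}: Langevin Diffusion}\label{sec:lang}

As in Lemma~\ref{lem:red}, it suffices to prove \eqref{eq:int} when $\mathrm dp_0/\mathrm d\mu$ is bounded. Let $q_t$ be the position density, and put $h(t)=\KL(p_t\|\mu)-\ent(q_t)$. The entropy dissipation identity and the Gaussian LSI give $\int_0^\infty h\le\KL(p_0\|\mu)/(2\gamma)$.

We use \cite[Theorem 1.2]{LiLu}. It assumes that $U$ is smooth with $\nabla^2U\ge-K\Id$, that $\mu$ has a second moment, and that $p_0$ and $r\mu_x$ have finite relative entropies and second moments. It states that $D(t)=\frac12\W^2(q_t,r)$ is $C^1$ on $[0,\infty)$, that $D'=\int v\cdot(x-T_t(x))\dd p_t$ for the Brenier map $T_t$ from $q_t\mu_x$ to $r\mu_x$, and that in distributions
\[D''+\gamma D'\le2h-\ent(q_t)+\ent(r)+KD.\]
For $K\tau\le1$, every function $f_r=\ent(r)+D/\tau$ therefore satisfies the same linear inequality
\begin{equation}\label{eq:super}
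\tau(f''+\gamma f')-f\le2h-\ent(q_t).
\end{equation}
Let $y$ be a solution of the corresponding equation, and let $\lambda_-<\lambda_+$ be the roots of $\tau\lambda^2+\tau\gamma\lambda-1$. Then \eqref{eq:super} says that $e^{-\lambda_-t}(f-y)$ is a concave function of $e^{(\lambda_+-\lambda_-)t}$. This property passes to infima, so the continuous function $F(t)=\F(q_t)$ satisfies \eqref{eq:super}.

Comparing $F$ with $f_r$, for a minimizer $r$ at time $0$, gives
\[\tau F'(0^+)\le D'(0)\le\sqrt{2h(0)}\sqrt{2\tau F(0)}\le h(0)/\gamma+\gamma\tau F(0).\]
Since $F\ge0$, there are times $t_j\to\infty$ with $\liminf F'(t_j)\ge0$. Integrate \eqref{eq:super} up to $t_j$ and let $j\to\infty$ to obtain
\[\int_0^\infty\big(\ent(q_t)-F(t)\big)\dd t\le\frac2\gamma\KL(p_0\|\mu)+2\gamma\tau F(0).\]
Apply Lemma~\ref{lem:env} on both sides, let $1/\tau\downarrow K$, and add the bound on $\int h$. This gives \eqref{eq:int} with $\frac{2\gamma}\rho+\frac{2K}{\rho\gamma}+\frac5{2\gamma}\le t_*$ in place of $t_*$, and finishes the proof.

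\section{Open Questions}\label{sec:open}
\begin{enumerate}
\item When $\gamma$ is much smaller than $L$, Theorem~\ref{thm:main}(ii) contains the term $L^2/(\rho\gamma)$, while Theorem~\ref{thm:sharp} gives only $L/\rho$. What is the exact worst-case order in this regime?
\item Does Theorem~\ref{thm:main}(ii) hold for the Langevin diffusion?
\item Theorems~\ref{thm:main} and~\ref{thm:nec} show that there is a positive and finite critical value for $\mathrm{Lip}\,\Lambda/\rho$ beyond which exponential decay can fail. What is this value?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BoGL} S. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001).
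\bibitem{BG} S. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999).
\bibitem{BRS} N. Bou-Rabee and J. M. Sanz-Serna, Randomized Hamiltonian Monte Carlo, \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{DD} D. Davis and D. Drusvyatskiy, Stochastic model-based minimization of weakly convex functions, \emph{SIAM J. Optim.} 29 (2019).
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{GL} N. Gigli and M. Ledoux, From log Sobolev to Talagrand: a quick proof, \emph{Discrete Contin. Dyn. Syst.} 33 (2013).
\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{Le} T. Leli\`evre, A general two-scale criteria for logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 256 (2009).
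\bibitem{LiLu} B. Li and J. Lu, Space-time HWI inequalities and the Wasserstein current for kinetic equations, arXiv:2611.04831.
\bibitem{Lu} J. Lu, A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics, arXiv:2605.01933.
\bibitem{LL} J. Lu and Y. Luo, R\'enyi mixing bounds for kinetic samplers via $L^2$ hypocoercivity, arXiv:2611.03921.
\bibitem{LW} J. Lu and L. Wang, On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms, \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{Mc} R. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{MSWW} S. Mitra, V. Srinivasan, X. Wang and A. Wibisono, Accelerated mixing time of randomized Hamiltonian Monte Carlo, arXiv:2607.12902.
\bibitem{M} P. Monmarch\'e, An entropic approach for Hamiltonian Monte Carlo: the idealized case, \emph{Ann. Appl. Probab.} 34 (2024).
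\bibitem{MW} P. Monmarch\'e and L. Wang, On the entropic convergence for piecewise deterministic samplers: speedup and obstruction, arXiv:2606.26086.
\bibitem{N} R. Neal, Slice sampling, \emph{Ann. Statist.} 31 (2003).
\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).
\bibitem{V} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009).
\end{thebibliography}
\end{document}
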